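# The Dirichlet-to-Neumann determinant on the logarithmic cover and its applications to the counting of resonances in even dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In even dimensions the resonances of an obstacle lie on infinitely many sheets. For general obstacles, a lower bound matching Vodev's upper bound $Cr^d$ was known only on the two sheets adjacent to the physical one. We prove it on every sheet, for all smooth Dirichlet and Neumann obstacles and for potentials of one sign. As further applications of the same determinant estimates, we find the order of the counting function uniformly in the sheet number $m$, and we prove a Weyl law with a universal constant when $\log|m|$ is large compared with $r$.

## §1 Introduction

In [16] and [17], Vodev showed that in even dimension $d$ each sheet of the logarithmic cover carries at most $Cr^d$ resonances of modulus less than $r$. Christiansen [6] proved the matching lower bound for obstacles on the two sheets adjacent to the physical one, and pointed out that her method does not seem to reach the others. We obtain the lower bound on all non-physical sheets, and then determine how the number of resonances depends on the sheet.

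Throughout, $d\ge2$ is even and $H$ is one of the following operators.

- (D), (N): the Laplacian $-\Delta$ on $\Omega=\mathbb R^d\setminus\mathcal O$ with the Dirichlet or the Neumann condition. Here $\mathcal O$ is the closure of a non-empty bounded open set with smooth boundary $Y$, and $\Omega$ is connected.
- (V$_\pm$): $-\Delta+V$ on $\mathbb R^d$, where $V$ is bounded and compactly supported, $\pm V\ge0$, and $|V|$ is bounded below by a positive constant on some ball.

No convexity or non-trapping condition is imposed. The cut-off resolvent of $H$ continues meromorphically in $\lambda$, where $\lambda^2$ is the spectral parameter, from $0<\arg\lambda<\pi$ to the Riemann surface of $\log\lambda$. Its poles are the resonances. For $m\in\mathbb Z\setminus\{0\}$ put
$$\Lambda_m=\{m\pi<\arg\lambda<(m+1)\pi\},$$
and let $n_m(r)$ be the number of resonances in $\Lambda_m$ with $|\lambda|<r$, counted with multiplicity.

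The following theorem collects the earlier results. The first part is due to Vodev ([16], [17]) and the others to Christiansen ([4], [5], [6]).

**Theorem 1.1.**

1. *$\sum_{1\le|m|\le k}n_m(r)\le Ck\,\big(r^d+(\log k)^d\big)$ for $r>1$ and $k\ge1$.*
2. *$\limsup_{r\to\infty}\log n_m(r)/\log r=d$ for each $m\neq0$.*
3. *In the cases (D) and (N), $n_{\pm1}(r)\ge cr^d$ for large $r$.*

*Remark.* A bound $n_m(r)\ge c_mr^d$ on every sheet was obtained in [7] for the potential given by the characteristic function of a ball. Generic potentials are studied in [7] and [9].

Our first result extends part 3 to all sheets and to potentials.

**Theorem 1.2.** *There are $c,\varepsilon_0,r_0>0$, depending only on $H$, with the following property. If $r\ge r_0$, $m\ne0$ and $\log|m|\le\varepsilon_0r$, then $\Lambda_m$ contains at least $cr^d$ resonances with $r/2<|\lambda|<r$.*

Together with Vodev's bound this gives the exact order on each sheet.

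**Corollary 1.3.** *For every $m\neq0$,*
$$0<\liminf_{r\to\infty}r^{-d}n_m(r)\le\limsup_{r\to\infty}r^{-d}n_m(r)<\infty .$$

The method has a parallel in the gluing formula of Burghelea, Friedlander and Kappeler [2], in the form used by Lee [11]. There the effect of cutting along a hypersurface is carried by the determinant of $R=Q_1+Q_2$, the sum of the two Dirichlet-to-Neumann operators. Its asymptotics for a large parameter are found by comparing $R$ with an explicit model.

Here we cut $\mathbb R^d$ along $Y$. In the case (D), the resonances in $\Lambda_m$ correspond to the zeros of
$$f_m(\lambda)=\det\big(R(\lambda)\,R(e^{im\pi}\lambda)^{-1}\big),\qquad 0<\arg\lambda<\pi ,$$
where $R^{-1}$ is the single layer operator. We work with the equivalent expression (2.2) below, which makes sense in all our cases. The models are an inscribed and a circumscribed ball, and both $|\lambda|$ and $m$ serve as large parameters.

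Theorem 1.2 rests on two facts. The function $f_m$ is very large on the imaginary axis, while both the real and the imaginary part of $\log f_m$ are small on the negative axis. A function with few zeros cannot behave in this way (Lemma 4.1).

We next let the sheet vary. Define $L=L(m,r)\ge r$ by
$$2L\log(L/r)=\log|m| ,$$
and put
$$c_d=\frac{2}{d\,(d-2)!}.$$
Thus $L$ is comparable to $r$ when $\log|m|\le Cr$, and
$$L\sim\frac{\log|m|}{2\log\big(r^{-1}\log|m|\big)}\qquad\text{as } r^{-1}\log|m|\to\infty .$$

**Theorem 1.4.** *Fix $r_1>0$. Let $r\ge r_1$ and $r^{-1}\log|m|\to\infty$. In the case (V$_-$) assume also that $r\to\infty$. Then*
$$n_m(r)=\big(c_d+o(1)\big)\,L(m,r)^d .$$

**Corollary 1.5.** *In the cases (D), (N) and (V$_+$), for every fixed $r>0$,*
$$n_m(r)\sim c_d\Big(\frac{\log|m|}{2\log\log|m|}\Big)^d\qquad\text{as }|m|\to\infty .$$

*Remark.* (1) The constant does not depend on the scatterer. We know of no earlier asymptotic formula for a resonance counting function that holds for every smooth obstacle.

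(2) The right side does not depend on $r$ either. Hence almost all resonances of a distant sheet that lie in a fixed disc are close to the origin.

Finally, the two regimes combine into a single estimate.

**Theorem 1.6.** *There are $C,r_0>0$ such that for all $m\ne0$ and $r\ge r_0$,*
$$C^{-1}L(m,r)^d\le n_m(r)\le C\,L(m,r)^d .$$

**Corollary 1.7.** *For $r\ge r_0$ and $k\ge1$, the sum $\sum_{1\le|m|\le k}n_m(r)$ lies between two positive constant multiples of $k\,L(k,r)^d$.*

So Vodev's estimate is sharp when $\log k\le Cr$. For fixed $r\ge r_0$ it exceeds the true order by the factor $(\log\log k)^d$.

*Remark.* (1) Several ingredients are borrowed. The reduction to $f_m$ and its study on the imaginary axis are due to Christiansen and Hislop ([7], [8]) and Christiansen ([4], [5]). The comparison with a ball on that axis goes back to Lax and Phillips [10]. Lemma 3.3 extends an observation in [6, §2], and the half-plane Jensen formula is used as in [14]. What we add is the use of Lemma 4.1, which yields a bound at every large $r$, and the matching upper and lower estimates of Proposition 3.2, which are uniform in $m$.

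(2) We do not prove that $r^{-d}n_m(r)$ converges for fixed $m$. Robin conditions, metric perturbations and potentials that change sign are not treated.

## §2 The scattering matrix and the Dirichlet-to-Neumann operator

This section describes the determinant $f_m$ and shows that a definite operator governs it on the imaginary axis.

Write $\mathbb B_t=\{|x|<t\}$. Choose the origin and $a>0$ so that $\mathbb B_a\subset\mathcal O$, or so that $|V|$ is bounded below by a positive constant on $\mathbb B_a$. Choose $\rho>0$ and real functions $\chi_1,\chi_2\in C_c^\infty(\mathbb B_\rho)$. We require $\chi_1=1$ near a closed ball containing $\mathcal O$ or $\operatorname{supp}V$, and $\chi_2=1$ near $\operatorname{supp}\chi_1$.

Fix $r_*>0$. It is arbitrary, except that $r_*^2>\|V\|_\infty$ in the case (V$_-$). Constants $c,C$ depend only on $H$ and on $a,\rho,\chi_1,\chi_2$. Constants $c_*,C_*$ may also depend on $r_*$.

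Let $G(\lambda)=(H-\lambda^2)^{-1}$ and $X(\lambda)=[\Delta,\chi_2]\,G(\lambda)\,[\Delta,\chi_1]$. Define $E(\lambda):L^2(S^{d-1})\to L^2(\mathbb B_\rho)$ by
$$E(\lambda)\varphi(x)=\int_{S^{d-1}}e^{i\lambda x\cdot\omega}\varphi(\omega)\,d\omega .$$
The scattering matrix is $S(\lambda)=\mathrm{Id}+A(\lambda)$, where
$$A(\lambda)=-i\pi(2\pi)^{-d}\lambda^{d-2}\,E(-\lambda)^t\,X(\lambda)\,E(\lambda)\tag{2.1}$$
(cf. [12, Proposition 2.1]). We put
$$f_m(\lambda)=\det\big(\mathrm{Id}+mA(\lambda)\big),\qquad 0\le\arg\lambda\le\pi .\tag{2.2}$$
Let $\mathcal J\varphi(\omega)=\varphi(-\omega)$. We use the following known facts.

**(F1)** For $\tau>0$, $S(\tau)$ is unitary and $S(e^{i\pi}\tau)=2\,\mathrm{Id}-\mathcal JS(\tau)^*\mathcal J$. Moreover $n_{-m}=n_m$ ([8, §2]).

**(F2)** Let $\mu(\lambda)$ be the multiplicity of $\lambda$ as a pole of the resolvent. The order of $f_m$ at a point $\lambda$ with $0<\arg\lambda<\pi$ is $\mu(e^{im\pi}\lambda)-\mu(\lambda)$ ([8, §§3–4]). Here $\mu(\lambda)\neq0$ only when $\lambda^2$ is one of the finitely many negative eigenvalues of $H$, and then $|\lambda|<r_*$.

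**(F3)** The cut-off resolvent has no poles on $\arg\lambda=0,\pi$. For $0\le\arg\lambda\le\pi$ its norm is $O(|\lambda|^{-p})$ as $\lambda\to0$, for some integer $p$ ([15], [18]). It is at most $C_*e^{C|\lambda|}$ for $|\lambda|\ge r_*$. For obstacles the last bound is Burq's theorem [1] within an exponentially small distance of the real axis, and the spectral theorem elsewhere. For potentials it is classical. By interior elliptic regularity, $\|X(\lambda)\|$ obeys bounds of the same form.

**(F4)** $\|A(\tau)\|\to0$ as $\tau\downarrow0$ ([5, §6]). A continuous argument of $\det S(\tau)$ is $O(\tau^d)$ as $\tau\to\infty$ ([3]).

By (F1) we may assume from now on that $m\ge1$.

We index the spherical harmonics of degree $l$ by the integer $\nu=l+d/2-1$, and denote the dimension of their space by $N_\nu$. For $d\ge4$,
$$N_\nu=\frac{2\nu^{d-2}}{(d-2)!}+O(\nu^{d-3}).$$
For $d=2$ we have $N_0=1$ and $N_\nu=2$ for $\nu\ge1$. An expression $(x/\nu)^\nu$ means $1$ when $\nu=0$.

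For a spherical harmonic $\varphi$ of index $\nu$,
$$E(\lambda)\varphi(x)=(2\pi)^{d/2}\,i^l\,(\lambda|x|)^{1-d/2}J_\nu(\lambda|x|)\,\varphi(x/|x|).\tag{2.3}$$
Hence, with $r=|\lambda|$, the operators $r^{d/2-1}E(\pm\lambda)$ both have the singular values
$$e_\nu=(2\pi)^{d/2}\Big(\int_0^\rho|J_\nu(\lambda t)|^2\,t\,dt\Big)^{1/2},$$
with multiplicities $N_\nu$. Since $|J_\nu(z)|\le e^{|z|}|z/2|^\nu/\nu!$,
$$e_\nu\le Ce^{\rho r}\frac{(\rho r/2)^\nu}{\nu!}\le Ce^{\rho r}\Big(\frac{2\rho r}{\nu}\Big)^\nu,\qquad \max_\nu e_\nu\le Ce^{2\rho r}.\tag{2.4}$$

**Lemma 2.1.** *The trace norm of $A(\lambda)$ tends to $0$ as $\lambda\to0$ with $0\le\arg\lambda\le\pi$. In particular $f_m(\lambda)\to1$.*

*Proof.* The function $\log\|A(\lambda)\|$ is subharmonic in a small half-disc about $0$. By (F3) it is at most $C\log(1/|\lambda|)$ there. By (F1) and (F4) it tends to $-\infty$ at $0$ along both real half-axes. The Phragmén–Lindelöf principle gives $\|A(\lambda)\|\to0$.

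By (2.1), (2.4) and (F3), the restriction of $A(\lambda)$ to the harmonics with $\nu>p$ has trace norm $O(|\lambda|)$. The remaining harmonics span a space of fixed finite dimension. ∎

Now let $\lambda=i\kappa$ with $\kappa\ge r_*$, and put $h_\varphi(x)=\int e^{\kappa x\cdot\omega}\varphi(\omega)\,d\omega$. This function solves $(-\Delta+\kappa^2)h=0$ in $\mathbb R^d$. Since $E(i\kappa)\varphi=h_{\mathcal J\varphi}$, formula (2.1) becomes
$$A(i\kappa)=i^{d+1}B(\kappa)\mathcal J,\qquad \langle B(\kappa)\varphi,\varphi\rangle=\pi(2\pi)^{-d}\kappa^{d-2}\int\overline{h_\varphi}\;X(i\kappa)h_\varphi\,dx .\tag{2.5}$$
Because $d$ is even, $i^{d+1}=\pm i$.

**Theorem 2.2.** *For $\kappa\ge r_*$ the operator $B(\kappa)$ is self-adjoint, and with a suitable choice of sign*
$$\pm\langle B(\kappa)\varphi,\varphi\rangle\ge c_*\,\kappa^{d-2}\int_{\mathbb B_a}|h_\varphi|^2dx\qquad\text{for all }\varphi .$$

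*Proof.* Put $h=h_\varphi$ and $w=\chi_1h+G(i\kappa)[\Delta,\chi_1]h$. Then $w$ decays at infinity, and $h-w$ satisfies the equation and the boundary condition of $H+\kappa^2$. Also $X(i\kappa)h=[\Delta,\chi_2]w$. Denote the integral in (2.5) by $b$.

Consider an obstacle, and let $\partial_u$ be the normal derivative on $Y$ pointing into $\Omega$. Let $Q_1$ and $Q_2$ be the Dirichlet-to-Neumann operators of $-\Delta+\kappa^2$ on $\mathcal O$ and on $\Omega$. They are positive, and on $Y$ we have $\partial_uh=Q_1h$ and $\partial_uw=-Q_2w$. Green's formula gives
$$b=\int_\Omega\bar h\,(\Delta-\kappa^2)(\chi_2w)\,dx=\int_Y\big(w\,\partial_u\bar h-\bar h\,\partial_uw\big).$$

In the case (D), $w=h$ on $Y$. Therefore
$$b=\langle Rh,h\rangle_Y,\qquad R=Q_1+Q_2 .$$
In the case (N), $w=-Q_2^{-1}Q_1h$ on $Y$. Therefore
$$-b=\langle Q_1h,h\rangle_Y+\langle Q_2^{-1}Q_1h,Q_1h\rangle_Y .$$
In both cases
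$$\pm b\ge\langle Q_1h,h\rangle_Y=\int_{\mathcal O}\big(|\nabla h|^2+\kappa^2|h|^2\big)\,dx\ge r_*^2\int_{\mathbb B_a}|h|^2dx .$$

For a potential, $(-\Delta+\kappa^2)w=V(h-w)$, and integration by parts gives $b=\int\bar h\,V(h-w)\,dx$. Put $v=|V|^{1/2}$ and $K=v(-\Delta+\kappa^2)^{-1}v$, so that $0\le K\le\|V\|_\infty/\kappa^2$. In the case (V$_\pm$) we obtain
$$\pm b=\big\langle(\mathrm{Id}\pm K)^{-1}vh,\,vh\big\rangle\ge c_*\int|V|\,|h|^2dx .$$
The form $b$ is real in every case, so $B(\kappa)$ is self-adjoint. ∎

**Corollary 2.3.** *For $\kappa\ge r_*$ and $m\ge1$,*
$$\log|f_m(i\kappa)|\ge\sum_\nu N_\nu\log^+\Big(c_*\,m\,\Big(\frac{a\kappa}{4\nu}\Big)^{2\nu}\Big).$$
*In particular, $\log|f_m(i\kappa)|\ge c_*\kappa^d$ for all $m\ge1$ once $\kappa$ is large.*

*Proof.* Let $B_1=\pm B(\kappa)\ge0$, and let $B_0\le B_1$ be the operator defined by the lower bound in Theorem 2.2. The operators $T_j=B_j^{1/2}\mathcal JB_j^{1/2}$ are self-adjoint. Writing $s_j$ for singular values, we get from (2.5)
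$$|f_m(i\kappa)|^2=|\det(\mathrm{Id}\pm imT_1)|^2=\prod_j\big(1+m^2s_j(T_1)^2\big).$$
Since $B_0\le B_1$, there is a contraction $U$ with $B_0^{1/2}=UB_1^{1/2}$. Then $T_0=UT_1U^*$, so $s_j(T_1)\ge s_j(T_0)$.

By (2.3), $B_0$ is diagonal in spherical harmonics. It therefore commutes with $\mathcal J$, and the singular values of $T_0$ are the eigenvalues of $B_0$. These are
$$c_*\int_0^aI_\nu(\kappa t)^2\,t\,dt,$$
with multiplicities $N_\nu$. For $t\ge a/2$ we have $I_\nu(\kappa t)\ge(\kappa t/2)^\nu/\nu!\ge(a\kappa/4\nu)^\nu$. This proves the first assertion. For the second, keep only the terms with $a\kappa/16\le\nu\le a\kappa/8$. ∎

## §3 The computation of $\log|f_m|$ for large parameters

Here we show that the two balls give the same value for $\log|f_m|$, up to an error of order $L^d$. We then examine $f_m$ on the real axis.

Differentiating the equation that defines $L$ gives
$$\frac{\partial\log L}{\partial\log r}=\frac1{1+\log(L/r)}\in(0,1].\tag{3.1}$$
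Thus $L(m,r)\le L(m,Kr)\le K\,L(m,r)$ for $K\ge1$. Put
$$\psi(x)=\log^+\big(m(r/x)^{2x}\big),\qquad \Phi(m,r)=\frac2{(d-2)!}\int_0^\infty x^{d-2}\psi(x)\,dx .$$
The function $\psi$ is positive on $(0,L)$ and vanishes on $[L,\infty)$. It first increases and then decreases, and it is at most $\log m+r$. Differentiating under the integral sign, we find
$$r\,\partial_r\Phi(m,r)=2c_d\,L(m,r)^d .\tag{3.2}$$

In the rest of this section $r\ge r_*$ and $L=L(m,r)\ge2$. We write $\mathcal E$ for any quantity of the form
$$\mathcal E=CL^d+C_*L^{d-1}\log L .$$
Comparing sum and integral, and using $\log m=2L\log(L/r)\le C_*L\log L$, we obtain
$$\Big|\sum_\nu N_\nu\psi(\nu)-\Phi(m,r)\Big|\le CL^{d-2}(\log m+r)\le C_*L^{d-1}\log L .\tag{3.3}$$

We also need a bound for large $\nu$. Given $C_1\ge1$, put $C_2=2C_1e^{C_1}$. Since $m=(L/r)^{2L}$ and $r\le L$, for $\nu\ge C_2L$ we have
$$m\,e^{C_1r}\Big(\frac{C_1r}{\nu}\Big)^\nu\le m\,e^{C_1\nu}\Big(\frac{C_1}{C_2}\Big)^\nu\Big(\frac rL\Big)^{2L}=2^{-\nu}.\tag{3.4}$$

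**Lemma 3.1.** *Let $|\lambda|=r$ and $0\le\arg\lambda\le\pi$. There is an integer $k\le CL^{d-1}$ such that $\sum_{j>k}m\,s_j(A(\lambda))\le C_*$.*

*Proof.* Let $P$ be the projection onto the harmonics with $\nu\ge C_2L$, and let $k$ be the rank of $\mathrm{Id}-P$. By (2.1), (2.4) and (F3), for a suitable $C_1$ the trace norm of $mA(\lambda)P$ is at most
$$C_*\sum_{\nu\ge C_2L}N_\nu\,m\,e^{C_1r}(C_1r/\nu)^\nu .$$
This is at most $C_*$ by (3.4). Finally, $s_{k+j}(A)\le s_j(AP)$. ∎

**Proposition 3.2.** *For $|\lambda|=r$ and $0\le\arg\lambda\le\pi$,*
$$\log|f_m(\lambda)|\le\Phi(m,r)+\mathcal E,\qquad \log|f_m(ir)|\ge\Phi(m,r)-\mathcal E .$$

*Proof.* Apply the inequalities of Weyl and Horn ([13, Chapter 1]) to the product (2.1). Together with (2.4) and (F3) they give
$$\log|f_m(\lambda)|\le\sum_\nu N_\nu\log\big(1+Cm\|X(\lambda)\|e_\nu^2\big)\le\sum_\nu N_\nu\log\Big(1+C_*\,m\,e^{C_1r}\Big(\frac{C_1r}\nu\Big)^{2\nu}\Big).$$
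By (3.4), the terms with $\nu\ge C_2L$ contribute at most $C_*$. In each remaining term the logarithm is at most $\psi(\nu)+C(r+\nu)+C_*$. Summing over $\nu<C_2L$ and using (3.3) proves the upper bound.

In Corollary 2.3, each logarithm with $\nu\le L$ is at least $\psi(\nu)-C\nu-C_*$, and the others are non-negative. The lower bound follows from (3.3). ∎

**Lemma 3.3.** *The function $f_m$ has no real zeros. Let $F$ be its continuous logarithm on $\mathbb R$ with $F(0)=0$. Then*
$$|\operatorname{Im}F(-r)|\le C_*L^{d-1},\qquad |F(-r)|\le C_*L^{d-1}\log(3m),\qquad |\operatorname{Im}F(r)|\le C_*\big(r^d+L^{d-1}\big).$$

*Proof.* For $\tau>0$ and $0\le q\le m$ put $W_q(\tau)=\mathrm{Id}+q\big(\mathrm{Id}-S(\tau)^*\big)$. By (F1),
$$f_m(-\tau)=\det W_m(\tau),\qquad f_m(\tau)=\det S(\tau)\,\det W_{m-1}(\tau).$$
The operator $W_q(\tau)$ is normal. Its eigenvalues are $1+z_j$, where $\operatorname{Re}z_j\ge0$ and $|z_j|=q\,s_j(A(\tau))\le2m$. So $\operatorname{Tr}\operatorname{Log}W_q(\tau)$, taken with the principal branch, is a continuous logarithm of $\det W_q(\tau)$. By Lemma 2.1 it vanishes at $\tau=0$.

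Each eigenvalue satisfies
$$|\operatorname{Arg}(1+z_j)|\le\min(\pi/2,|z_j|),\qquad 0\le\log|1+z_j|\le\min\big(\log(3m),|z_j|\big).$$
We sum these with the help of Lemma 3.1, and use (F4) for the factor $\det S(\tau)$. ∎

## §4 The lower bound on every sheet

The proof of Theorem 1.2 uses a quantitative form of uniqueness in the Cauchy problem, with zeros allowed.

**Lemma 4.1.** *Let $\mathcal D$ be a Jordan domain and $z_0\in\mathcal D$. Let $\gamma$ be a proper subarc of $\partial\mathcal D$ whose harmonic measure at $z_0$ is $\alpha>0$. Let $f$ be holomorphic near $\overline{\mathcal D}$, with $n$ zeros in $\mathcal D$. Assume that for some $T>0$ and $0<\varepsilon\le1$:*

1. *$|f|\le e^T$ on $\overline{\mathcal D}$;*
2. *$|f(z_0)|\ge e^{\varepsilon T}$;*
3. *$f=e^F$ on $\gamma$, where $F$ is continuous and $|F|\le\eta$.*

*Then $\pi n+\eta\ge(\varepsilon/3)^{1/\alpha}\,T$.*

*Proof.* Map $\mathcal D$ conformally onto the unit disc, and let $\beta$ be the pull-back of the Blaschke product with the zeros of $f$. It is continuous on $\overline{\mathcal D}$ and unimodular on $\partial\mathcal D$. Its argument increases by $2\pi n$ along the whole boundary. After multiplying $\beta$ by a unimodular constant, we may assume that a continuous branch of $\arg\beta$ is bounded by $\pi n$ on $\gamma$.

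The quotient $f/\beta$ has no zeros on $\mathcal D\cup\gamma$. It therefore has a logarithm $g$, holomorphic in $\mathcal D$, with $g=F-i\arg\beta$ on $\gamma$. The maximum principle gives $\operatorname{Re}g\le T$, and $|\beta|\le1$ gives $\operatorname{Re}g(z_0)\ge\varepsilon T$.

Put $\Psi=g/(2T-g)$. Since $\operatorname{Re}g\le T$, we have $|\Psi|\le1$ in $\mathcal D$ and $|2T-g|\ge T$. Hence $|\Psi|\le(\eta+\pi n)/T$ on $\gamma$. On the other hand,
$$|\Psi(z_0)|\ge\frac{|g(z_0)|}{2T+|g(z_0)|}\ge\frac\varepsilon3 .$$
The two-constants theorem now gives $\varepsilon/3\le\big((\eta+\pi n)/T\big)^\alpha$. ∎

We apply the lemma to $f(z)=f_m(rz)$, with
$$\mathcal D=\{\tfrac12<|z|<1,\ \tfrac\pi4<\arg z<\pi\},\qquad \gamma=[-1,-\tfrac12],\qquad z_0=\tfrac34i .$$
Keep $r_*$ fixed, let $r$ be large, and suppose that $\log m\le\varepsilon_0r$ with $\varepsilon_0\le1$. Then $L(m,t)\le Cr$ and $\Phi(m,t)\le Cr^d$ for $t\le r$. The three hypotheses are checked as follows.

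1. By Proposition 3.2, the first holds with $T=C_3r^d$.
2. By Corollary 2.3, the second holds with a fixed $\varepsilon>0$.
3. By Lemma 3.3, the third holds with $\eta=C_4r^{d-1}(2+\varepsilon_0r)$.

None of $C_3$, $C_4$, $\varepsilon$, $\alpha$ depends on $m$, $r$ or $\varepsilon_0$. Choosing $\varepsilon_0$ small and then $r_0$ large, we can arrange that $\eta\le\frac12(\varepsilon/3)^{1/\alpha}T$ for $r\ge r_0$. Then $f_m$ has at least
$$\frac{1}{2\pi}\Big(\frac\varepsilon3\Big)^{1/\alpha}C_3\,r^d$$
zeros in $r\mathcal D$. By (F2), multiplication by $e^{im\pi}$ turns them into resonances in $\Lambda_m$ with the same multiplicities. Theorem 1.2 is proved, and Corollary 1.3 follows from Theorem 1.1(1).

## §5 The Weyl law and the uniform estimate

It remains to prove Theorems 1.4 and 1.6. Put
$$M(t)=\frac1{2\pi}\int_0^\pi\log|f_m(te^{i\theta})|\,d\theta,\qquad \mathcal M(r)=\frac1{\log2}\int_r^{2r}M(t)\,\frac{dt}t .$$
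The lower bound of Proposition 3.2 holds only on the imaginary axis. We first spread it over a half-annulus.

**Lemma 5.1.** *If $r\ge2r_*$ and $L(m,r)\ge4$, then $|\mathcal M(r)-\frac12\Phi(m,r)|\le\mathcal E$.*

*Proof.* Let $\mathcal A=\{\frac12<|z|<4,\ \operatorname{Im}z>0\}$. By (3.1) and (3.2),
$$\Phi(m,r|z|)=\Phi(m,r)+O(L^d)\qquad\text{on }\mathcal A .$$
So Proposition 3.2 shows that, for suitable constants in $\mathcal E$, the function
$$\zeta(z)=\Phi(m,r)+\mathcal E-\log|f_m(rz)|$$
is non-negative on $\mathcal A$ and satisfies $\zeta(i)\le2\mathcal E$. It is superharmonic, because $f_m$ has no poles in $r\mathcal A$.

Let $\phi$ map the unit disc conformally onto $\mathcal A$ with $\phi(0)=i$. The mean value inequality gives $\int\zeta\circ\phi\le\pi\zeta(i)$, the integral being over the disc. The set $\mathcal A'=\mathcal A\cap\{1\le|z|\le2\}$ stays away from the corners of $\mathcal A$, so $|\phi'|$ is bounded on $\phi^{-1}(\mathcal A')$ by the reflection principle. Hence
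$$0\le\int_{\mathcal A'}\zeta\le C\mathcal E ,$$
and the assertion follows. ∎

Next we apply the argument principle to $f_m$ in the half-disc of radius $t\ge r_*$. By Lemma 2.1 the origin contributes nothing. By (F2) and the Cauchy–Riemann equations, for all $t$ outside a discrete set,
$$n_m(t)=tM'(t)+\vartheta(t),\qquad \vartheta(t)=\frac{\operatorname{Im}F(t)-\operatorname{Im}F(-t)}{2\pi}+p_0 .\tag{5.1}$$
Here $p_0$ is the number of negative eigenvalues of $H$. The function $M$ is continuous, so (5.1) may be integrated. When $L(m,t)\ge2$, Lemma 3.3 gives
$$|\vartheta(t)|\le C_*\big(t^d+L(m,t)^{d-1}\big).\tag{5.2}$$

**Proposition 5.2.** *Let $K\ge2$, $r\ge2r_*$ and $L(m,r)\ge4$. Put $L_-=L(m,r)$, $L_+=L(m,2Kr)$ and*
$$\delta=\frac{C\,L_+^d}{\log K}+C_*\big((Kr)^d+L_+^{d-1}\log L_+\big).$$
*For suitable constants independent of $K$, with $C$ also independent of $r_*$,*
$$n_m(r)\le c_dL_+^d+\delta,\qquad n_m(2Kr)\ge c_dL_-^d-\delta .$$

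*Proof.* By (5.1),
$$\mathcal M(Kr)-\mathcal M(r)=\frac1{\log2}\int_r^{2r}\Big(\int_t^{Kt}\big(n_m(s)-\vartheta(s)\big)\frac{ds}s\Big)\frac{dt}t .$$
Let $\Theta$ be the supremum of $|\vartheta|$ on $[r,2Kr]$. Since $n_m$ is non-decreasing,
$$n_m(r)-\Theta\le\frac{\mathcal M(Kr)-\mathcal M(r)}{\log K}\le n_m(2Kr)+\Theta .$$
By Lemma 5.1 and (3.2),
$$\Big|\mathcal M(Kr)-\mathcal M(r)-c_d\int_r^{Kr}L(m,s)^d\,\frac{ds}s\Big|\le CL_+^d+C_*L_+^{d-1}\log L_+ .$$
The integral lies between $L_-^d\log K$ and $L_+^d\log K$. It remains to bound $\Theta$ by (5.2). ∎

We can now prove Theorem 1.4. Fix $K\ge2$. In the cases (D), (N) and (V$_+$) take $r_*=r_1/(4K)$. In the case (V$_-$) keep $r_*$ fixed; then $r\ge4Kr_*$ eventually, since $r\to\infty$.

Let $r^{-1}\log m\to\infty$, and write $L=L(m,r)$. Then $L/r\to\infty$ and $L\to\infty$. By (3.1), $L(m,t)/L\to1$ uniformly for $r/(2K)\le t\le2Kr$.

Apply the first inequality of Proposition 5.2 at the radius $r$, and the second at the radius $r/(2K)$. In both, the terms containing $C_*$ are $o(L^d)$. Therefore
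$$\limsup\Big|\frac{n_m(r)}{L^d}-c_d\Big|\le\frac C{\log K}.$$
The constant $C$ depends on neither $K$ nor $r_*$. Letting $K\to\infty$ proves Theorem 1.4. Corollary 1.5 is the case of fixed $r$.

We turn to Theorem 1.6, with $r_*$ fixed. The upper bound is Proposition 5.2 with $K=2$, because $r\le L$ and $L_+\le4L$.

For the lower bound, Theorem 1.4 provides $X_0\ge1$ and $r_2>0$ such that
$$n_m(t)\ge\tfrac12c_d\,L(m,t)^d\qquad\text{whenever } t\ge r_2\text{ and }\log m\ge X_0t .\tag{5.3}$$
This settles the range $\log m\ge X_0r$. In the remaining range $L(m,r)\le Cr$, so it suffices to show that $n_m(r)\ge cr^d$. There are two cases.

- If $\log m\le\varepsilon_0r$, this is Theorem 1.2.
- If $\varepsilon_0r\le\log m\le X_0r$, apply (5.3) with $t=\varepsilon_0r/X_0$, which exceeds $r_2$ once $r_0$ is large. Then $n_m(r)\ge n_m(t)\ge\frac12c_d\,t^d$.

This proves Theorem 1.6.

Finally, $L(m,r)$ is increasing in $|m|$, and its defining equation shows that $L(m,r)\ge\frac12L(k,r)$ for $\sqrt k\le m\le k$. There are at least $k/2$ such integers $m$. Summing the inequalities of Theorem 1.6 gives Corollary 1.7.
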